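\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HF}{H\mathbb{F}_p}
\newcommand{\E}[1]{\mathbb{E}_{#1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\catst}{\mathrm{Cat}^{\mathrm{perf}}_{\infty}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
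\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Lichtenbaum--Quillen without finiteness hypotheses]
{A Lichtenbaum--Quillen theorem without finiteness hypotheses and a converse to chromatic descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of the Ausoni--Rognes Lichtenbaum--Quillen conjecture which
needs no finiteness hypotheses and holds at every height and prime: for any
$L_n$-local stable $\infty$-category $\cC$, the fiber of
$K(\cC)\to L_{n+1}^fK(\cC)$ lies in the localizing subcategory generated by
$\HF$. We deduce a converse to the descent theorem of
Clausen--Mathew--Naumann--Noel: modulo a type $n+1$ complex, inverting $v_{n+1}$
is the universal way to make $K$-theory satisfy descent for finite $p$-groups.
We also identify the higher semiadditive $K$-theory of $K(n)$-local rings. The
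main point is that, for an $\E{2}$-ring, being Eilenberg--MacLane modulo a finite
complex is forced by a finite amount of data, which can be descended from
Lubin--Tate theory using norms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the part of algebraic $K$-theory that telescopic
localization discards. We fix a prime $p$ and a height $n\geq0$, and all spectra
are $p$-local. We begin from two results, which extend to height $n$ the theorems
of Mitchell, Thomason and Voevodsky--Rost on ordinary rings.

\begin{theorem}[{Clausen--Mathew--Naumann--Noel \cite[Th.~C]{CMNN}}]\label{CMNNthm}
Let $\cC$ be an $L_n^f$-local idempotent-complete stable $\infty$-category. Then
$L_{T(m)}K(\cC)=0$ for $m\geq n+2$. If a finite $p$-group $G$ acts on $\cC$, then
$L_{T(n+1)}K(\cC^{hG})\simeq(L_{T(n+1)}K(\cC))^{hG}$.
\end{theorem}

\begin{theorem}[{Hahn--Wilson \cite[Th.~B]{HW}}]\label{HWthm}
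For the $\E{3}$-forms of $BP\langle n\rangle$ constructed in \cite{HW}, the fiber of
$K(BP\langle n\rangle)\to L_{n+1}^fK(BP\langle n\rangle)$ is bounded above.
\end{theorem}

For $n=0$, Theorem~\ref{HWthm} is the Lichtenbaum--Quillen conjecture for
$\mathbb{Z}_{(p)}$, cf.~\cite{Wal84,Voe11}. Ausoni and Rognes
\cite[Conj.~4.3]{AR} predict the same boundedness, modulo a type $n+1$ complex,
for suitably finite $K(n)$-local $\E{\infty}$-rings such as $L_{K(n)}\Sph$. This
was proved for $L_{K(1)}\Sph$ at $p\geq5$ in \cite{BHLS}.

There is a wide gap between the two theorems. The first applies to every
category, but says only that the fiber of $K\to L_{n+1}^fK$ is acyclic for all
telescopes. The second says that the fiber is assembled from Eilenberg--MacLane
spectra, but is proved by a calculation with one ring. Boundedness certainly
fails for general categories; it fails for
$\mathbb{C}[x_1^{\pm1},x_2^{\pm1},\dots]$. To get a statement that can hold in
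general, one has to close the conclusion under filtered colimits.

\begin{definition}
A spectrum is \emph{$\Fp$-cellular} if it belongs to the localizing subcategory
generated by $\HF$. This is also the localizing subcategory generated by the
bounded above spectra with $p$-power torsion homotopy groups. A spectrum $Y$ is
\emph{$\Fp$-null} if $\map(\HF,Y)=0$.
\end{definition}

Our main result is that, in this form, the Lichtenbaum--Quillen property always
holds.

\begin{theorema}\label{thmA}
Let $\cC$ be an $L_n$-local idempotent-complete stable $\infty$-category. Then
the fiber of
\[ K(\cC)\longrightarrow L_{n+1}^fK(\cC) \]
is $\Fp$-cellular. The same holds for every additive invariant in place of $K$.
\end{theorema}

In other words, $L_{n+1}^fK(\cC)$ is the nullification of $K(\cC)$ with respect
to $\HF$. The theorem applies to $L_n\Sph$, to $L_{K(n)}\Sph$ and its Galois
extensions, to $TMF$, and to every $K(n)$-local $\E{1}$-ring, with no condition on
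$p$. It is not a formal consequence of vanishing: in
Example~\ref{sharp} we give an $\E{\infty}$-ring whose $K$-theory is
$T(m)$-acyclic for all $m\geq1$, and for which the conclusion fails for every $n$.

The difference between acyclic and $\Fp$-cellular is just what one needs in order
to reverse the descent statement in Theorem~\ref{CMNNthm}. That statement says
that telescopic localization is sufficient for descent. We show that it is also
necessary.

\begin{theorema}\label{thmB}
Let $F$ be a localizing invariant of $L_n$-local stable $\infty$-categories.
Suppose that $F(\cC^{hC_p})\to F(\cC)^{hC_p}$ is an equivalence whenever $C_p$
acts trivially on $\cC$. Then $F$ takes values in $L_{n+1}^f$-local spectra.

Consequently, if $V$ is a finite spectrum of type $n+1$ with $v_{n+1}$-self map
$v$, then
\[ V\otimes K(-)\longrightarrow V[v^{-1}]\otimes K(-) \]
is the initial map from $V\otimes K(-)$ to a localizing invariant which satisfies
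descent for actions of finite $p$-groups.
\end{theorema}

Thus ``Bott-inverted'' $K$-theory has, at every height, a characterization by
descent alone, in the spirit of Thomason's theorem \cite{Tho85}.

Ben-Moshe and Schlank \cite{BMS} force descent in a different way. They define
\emph{$m$-semiadditive $K$-theory} $K^{[m]}$ and ask whether it agrees with
$L_{T(n+1)}K$ on rings of height $n$. They prove this for $n=0$ and, using
Theorem~\ref{HWthm}, for completed Johnson--Wilson theory. By \cite{BCSY} the
answer is positive if $T(n+1)$-localization is built into the definition, so the
issue is whether the localization comes for free.

\begin{theorema}\label{thmC}
Let $n,m\geq1$ and let $R$ be a $K(n)$-local $\E{1}$-ring.
\begin{enumerate}
\item The spectrum $K^{[m]}(R)$ is $L_{n+1}^f$-local, and the comparison map
$K^{[m]}(R)\to L_{T(n+1)}K(R)$ is an equivalence modulo any type $n+1$ complex.
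\item If $m\geq n+1$ and $R$ is an algebra over the height $n$ cyclotomic
extension $L_{K(n)}\Sph[\omega_p]$, then the comparison map is an equivalence.
The condition on $R$ is automatic for $p=2$.
\end{enumerate}
\end{theorema}

Let us describe the proof of Theorem~\ref{thmA}. For Lubin--Tate theory it
follows from Theorem~\ref{HWthm}. Elmanto--Nardin--Yang \cite{ENY} and Ben-Moshe
\cite{BM26} deduce \emph{vanishing} results from this kind of input. They pass to
a finite Galois extension by compactness of the unit, and then descend, in
\cite{BM26} by means of norms. We follow the same outline, but for cellularity
three further ingredients are needed.
\begin{enumerate}
\item Neither boundedness nor cellularity passes from a filtered colimit to a
finite stage. In section~2 we show that, for $\E{2}$-rings, cellularity modulo a
finite complex is forced by the vanishing of one map out of a finite spectrum.
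\item Lubin--Tate theory is a filtered colimit of finite Galois extensions only
modulo a type $n$ complex, and such a quotient is never an $\E{\infty}$-ring. In
section~3 we show that it nevertheless has norms for all the Galois groups at once,
provided it is an $\E{k}$-ring for a constant $k=k(n,p)$.
\item To remove the type $n$ complex, we show in section~4 that every finitely
presented monochromatic category has a unital action of such a quotient.
\end{enumerate}

We stress two limitations. We do not prove that the fiber is bounded above for
$L_{K(n)}\Sph$, which is the original form of \cite[Conj.~4.3]{AR}. Also, step (2)
uses the Hopkins--Ravenel theorem, so our results concern $L_n$-local categories
and not all $L_n^f$-local ones.

\subsection*{Conventions}
We write $\Sp$ for $p$-local spectra and $\map$ for mapping spectra. We write
$L_n$ for $E(n)$-localization and $L_n^f$ for its finite variant. We use the thick
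subcategory and periodicity theorems \cite{HS98} freely. We also use that
$L_j^fX=L_jX$ when $X$ is $L_n$-local and $j\leq n$, \cite[Cor.~6.10]{HS99}.

Let $\catst$ denote the $\infty$-category of small idempotent-complete stable
$\infty$-categories. An object is \emph{$L_n$-local} if its mapping spectra are,
or equivalently if it is a module over the idempotent algebra $\perf(L_n\Sph)$. A
functor to $\Sp$ is an \emph{additive invariant} if it takes semiorthogonal
decompositions to direct sums, and a \emph{localizing invariant} if it takes exact
sequences to fiber sequences. We do not ask that filtered colimits be preserved.

We write $K$ for $p$-localized connective $K$-theory. It is localizing up to a
bounded above error. Its universal property says that, for an additive invariant
$T$ on $\catst$, any natural map $\cC^{\simeq}\to\Omega^\infty T(\cC)$ extends to
a natural map $K\to T$; see \cite{BGT}, and \cite{HLS} for the version without
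filtered colimits.

For a finite group $G$, we use the lax symmetric monoidal functor
$K_G\colon\mathrm{Fun}(BG,\catst)\to\Sp_G$ of \cite{BGS} and \cite[Sec.~2]{CMNN},
for which $K_G(\cC)^H=K(\cC^{hH})$. We write $\Phi^H$ for geometric fixed points
and $K_G(B)=K_G(\perf(B))$.

\section{A finite criterion for cellularity}

In this section, we show that an $\E{2}$-ring is forced to be $\Fp$-cellular,
modulo a finite complex, by finitely many relations. The model is Mahowald's
theorem that an $\E{2}$-ring with $p=0$ is an $\HF$-module.

We first record some formal properties. The $\Fp$-cellular spectra are closed
under colimits, retracts, and tensoring with arbitrary spectra. A spectrum which
is both $\Fp$-cellular and $\Fp$-null is zero.

\begin{lemma}\label{lowertype}
Let $X$ be a spectrum with $T(m)\otimes X=0$ for all $m\geq n+2$. Suppose that
$P\otimes X$ is $\Fp$-cellular for some nonzero finite spectrum $P$. Then
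$Q\otimes X$ is $\Fp$-cellular for every finite $Q$ of type $\geq n+2$, and so is
the fiber of $X\to L_{n+1}^fX$.
\end{lemma}
\begin{proof}
The finite spectra $Q$ with $Q\otimes X$ cellular form a nonzero thick
subcategory. Suppose it contains the spectra of type $>m$, where $m\geq n+2$. Let
$Q$ have type $m$, with $v_m$-self map $v$. Since $Q[v^{-1}]\otimes X=0$, the
spectrum $\Sigma Q\otimes X$ is a sequential colimit of shifts of the spectra
$Q/v^i\otimes X$, and is therefore cellular. The first claim follows by downward
induction on $m$. The second follows because the fiber of
$\Sph\to L_{n+1}^f\Sph$ is a filtered colimit of finite spectra of type
$\geq n+2$.
\end{proof}

Given a map $f\colon W\to\Sph$ and a spectrum $Y$ with a unit $\Sph\to Y$, we say
that $f$ \emph{vanishes in $Y$} if the composite $W\to Y$ is null.

\begin{proposition}\label{criterion}
For each $N\geq1$ there exist a finite $N$-connective spectrum $W$, a map
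$f\colon W\to\Sph$, and a nonzero finite spectrum $P$ with the following property.
If $f$ vanishes in an $\E{2}$-ring $Y$, then $P\otimes Y$ is a retract of an
$\HF$-module.
\end{proposition}
\begin{proof}
Homology is taken mod $p$. Let $\cA$ be the Steenrod algebra and let $\cA(r)$ be
its standard finite sub-Hopf algebras. Put
\[ D_r=(\cA/\!/\cA(r))_*=\cA_*\,\square_{\cA(r)_*}\Fp\subseteq\cA_* . \]

\emph{Choice of $f$.}
The spectrum $\tau_{<N}\Sph$ is a finite extension of $H\mathbb{Z}_{(p)}$ and
shifts of $\HF$. Since $\cA$ is coherent, $H^*(\tau_{<N}\Sph)$ is a finitely
presented $\cA$-module, cf.~\cite{MR99}, and the annihilator of its bottom class
is a finitely generated left ideal. The generators have positive degree and lie in
some $\cA(r)$. Dually, the image of $H_*(\tau_{<N}\Sph)\to\cA_*$ contains $D_r$.

For odd $p$, the algebra $D_r$ is generated by powers of
$\bar\xi_1,\dots,\bar\xi_r$ and by the classes $\bar\xi_i,\bar\tau_i$ with $i>r$.
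Steinberger's formulas \cite[Ch.~III, Th.~2.2 and 2.3]{BMMS} give
$Q^{p^i}\bar\tau_i=\bar\tau_{i+1}$ and $\beta\bar\tau_i=\pm\bar\xi_i$. For $p=2$,
the algebra $D_r$ is generated by powers of $\bar\xi_1,\dots,\bar\xi_{r+1}$ and by
the $\bar\xi_i$ with $i>r+1$, and $Q^{2^i}\bar\xi_i=\bar\xi_{i+1}$. In both cases
the Dyer--Lashof operation used is the one defined on the homology of
$\E{2}$-rings. Hence some finite subset $\Lambda\subset D_r$ generates $D_r$ under
sums, products, the Bockstein and this operation.

Let $W$ be a finite skeleton of $\tau_{\geq N}\Sph$ and let $f\colon W\to\Sph$ be
the evident map, with cofiber $C$. We take $W$ so large that the image of
$H_*C\to H_*(\tau_{<N}\Sph)\to\cA_*$ contains $\Lambda$. Let $P$ be a nonzero
finite spectrum whose cohomology is free over $\cA(r)$, which exists by
\cite{Mit85}.

\emph{The universal example.}
Let $Y_0$ be the free $\E{2}$-ring on the unital spectrum $\Sph\to C$. It is
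filtered by the $\E{2}$-extended powers of $\Sigma W$. So it is connective of
finite type, with $H_0Y_0=\Fp$. The map $C\to\HF$ extends to an $\E{2}$-map
$Y_0\to\HF$. The image of $H_*Y_0\to\cA_*$ contains $\Lambda$ and is closed under
the operations above, so it contains $D_r$.

Let $J$ be the kernel of $H_*Y_0\to\cA_*$. It is an ideal and a subcomodule in a
graded commutative comodule algebra, and it lies in positive degrees. Thus the
$J$-adic filtration is finite in each degree. Each $J^i/J^{i+1}$ is a module in
$\cA_*$-comodules over $H_*Y_0/J$, and hence over $D_r$. Now $\cA_*$ is free over
$D_r$, and $\cA_*\otimes_{D_r}\cA_*\cong\cA_*\otimes\cA(r)_*$. By faithfully flat
descent, there are $\cA(r)_*$-comodules $M_i$ with
$J^i/J^{i+1}\cong\cA_*\,\square_{\cA(r)_*}M_i$. The comodule
\[ H_*P\otimes J^i/J^{i+1}\cong\cA_*\,\square_{\cA(r)_*}(H_*P\otimes M_i) \]
is then cofree, because $H_*P\otimes M_i$ is cofree over $\cA(r)_*$.

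Dually, $H^*(P\otimes Y_0)$ has an exhaustive increasing filtration with free
quotients, so it is a free $\cA$-module. A basis defines a mod $p$ homology
isomorphism from $P\otimes Y_0$ to a sum of shifts of $\HF$. Both sides are bounded
below and of finite type, so this is an equivalence.

Finally, if $f$ vanishes in $Y$, then there is an $\E{2}$-map $Y_0\to Y$. Hence
$P\otimes Y$ is a retract of the $\HF$-module $P\otimes Y_0\otimes Y$.
\end{proof}

\section{Thickenings and equivariant multiplications}

In this section, we construct the norm maps used in the descent argument. We
start with an elementary way of producing module structures. It is close in spirit
to Burklund's construction of multiplications on quotients \cite{Bur22}, and
pullback rings of this shape also occur in \cite{LT23}.

\begin{construction}
Let $\cV$ be a presentably symmetric monoidal stable $\infty$-category and let $R$
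be an $\E{k}$-algebra in $\cV$, with $k\geq1$. The \emph{thickening} of $R$ is the
$\E{k}$-algebra
\[ R^{(2)}=R\times_{R\otimes R}R, \]
where the pullback is taken along the inclusions of the two tensor factors.
\end{construction}

\begin{lemma}\label{thicken}
Let $\cM$ be a presentable $\cV$-module $\infty$-category.
\begin{enumerate}
\item Let $M_0,M_1$ be left $R$-modules in $\cM$ and let $\phi\colon M_0\to M_1$ be
any map in $\cM$. Then the cofiber of $\phi$ admits a left $R^{(2)}$-module
structure. So does any retract of $M_0$ in $\cM$.
\item Every object of the thick subcategory of $\cM$ generated by the $R$-modules
is a module over some iterated thickening of $R$.
\item If the unit $\one\to R$ has a retraction in $\cV$, then there is a map of
$\E{1}$-algebras $R^{(2)}\to\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R_0,R_1$ for the two copies of $R$ in the pullback, and regard $M_i$ as an
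$R^{(2)}$-module through $R_i$. The defining square gives a map of
$(R_1,R_0)$-bimodules $R_1\otimes_{R^{(2)}}R_0\to R_1\otimes R_0$ which preserves
units. We obtain an $R_1$-linear map
\[ R_1\otimes_{R^{(2)}}M_0=(R_1\otimes_{R^{(2)}}R_0)\otimes_{R_0}M_0
\longrightarrow R_1\otimes M_0\longrightarrow M_1, \]
where the last map is the linear extension of $\phi$. Its adjoint is an
$R^{(2)}$-linear map $M_0\to M_1$ with underlying map $\phi$. This proves the claim
about cofibers. A retract of $M_0$ is the telescope of an idempotent, and so is the
cofiber of a self-map of $\bigoplus_{\mathbb{N}}M_0$. This proves (1).

Since $R$-modules are also $R^{(2)}$-modules, (2) follows from (1) by induction on
the number of cofibers and retracts used. In (3), part (1) makes $\one$ into an
$R^{(2)}$-module in $\cV$. This is the same as an algebra map from $R^{(2)}$ to
the internal endomorphism algebra of $\one$, which is $\one$.
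\end{proof}

Now let $n\geq1$. Let $E$ be Lubin--Tate theory of height $n$ over
$\overline{\mathbb{F}}_p$, and let $\mathbb{G}$ be its profinite group of
automorphisms. We use the following facts from
\cite{DH04,Rog08} and \cite[Sec.~10]{Mat16}. Tensor products in this list are
$K(n)$-local.
\begin{itemize}
\item For an open normal subgroup $U\subseteq\mathbb{G}$, the $\E{\infty}$-ring
$E^{hU}$ is a faithful $K(n)$-local Galois extension of $L_{K(n)}\Sph$ with group
$G=\mathbb{G}/U$. In particular it is dualizable, and there is a symmetric monoidal
equivalence
\begin{equation}\label{galois}
\Sp_{K(n)}\simeq\Mod_{E^{hU}}(\Sp_{K(n)})^{hG}.
\end{equation}
\item The map $\varinjlim_UE^{hU}\to E$ is a $K(n)$-equivalence.
\item (Hopkins--Ravenel.) If $I$ is the fiber of $L_{K(n)}\Sph\to E$, then
$I^{\otimes s}\to L_{K(n)}\Sph$ is null for some $s=s(n,p)\geq1$.
\end{itemize}
The fiber $I_U$ of $L_{K(n)}\Sph\to E^{hU}$ maps to $I$ over the unit. Therefore
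\begin{equation}\label{uniform}
I_U^{\otimes s}\longrightarrow L_{K(n)}\Sph\quad\text{is null for every }U.
\end{equation}
We set $k=2s+1$. The essential point is that $k$ does not depend on $U$.

\begin{proposition}\label{multiplication}
Let $S$ be an $\E{k}$-ring, let $U\subseteq\mathbb{G}$ be an open normal subgroup,
and let $G=\mathbb{G}/U$ act on $B=E^{hU}\otimes S$ through the first factor. For
every subgroup $H\subseteq G$, there is an $H$-equivariant map of $\E{1}$-rings
\[ B^{\otimes H}\longrightarrow B, \]
where $H$ acts on the source by permuting the factors.
\end{proposition}
\begin{proof}
Write $A=E^{hU}$, and let $\cV$ be the right-hand side of \eqref{galois}. Its unit
is $A$. Each finite $G$-complex $X$ gives a commutative algebra $A^X$ in $\cV$. For
a join $X*X'$, the fiber of $A\to A^{X*X'}$ is the tensor product of the fibers of
$A\to A^X$ and $A\to A^{X'}$.

The equivalence \eqref{galois} sends the algebra $A\in\Sp_{K(n)}$ to the algebra
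$A^G$ of functions on the free orbit. So by \eqref{uniform}, the unit $A\to A^X$
has a retraction in $\cV$ when $X$ is the $s$-fold join of $G$. The thickening of
$A^X$ is $A^X\times_{A^{X\times X}}A^X=A^{Z}$, where $Z=X*X$. By
Lemma~\ref{thicken}(3), there is a $G$-equivariant map of $\E{1}$-rings
\[ \rho\colon A^{Z}\longrightarrow A . \]

The space $Z$ is a finite free $H$-complex of dimension $2s-1=k-2$. The
configuration space $\mathrm{Conf}_H(\mathbb{R}^{k-1})$ is $(k-3)$-connected, so it
receives an $H$-map from $Z$. By Dunn additivity, $S$ is an $\E{k-1}$-algebra in
$\E{1}$-rings. We therefore have $H$-maps
\[ Z\longrightarrow\mathrm{Conf}_H(\mathbb{R}^{k-1})\longrightarrow
\mathrm{Map}_{\E{1}}(S^{\otimes H},S), \]
that is, an $H$-equivariant $\E{1}$-map $S^{\otimes H}\to S^Z$. Since $A$ is an
$\E{\infty}$-ring with $H$-action, there is also an $H$-equivariant multiplication
$A^{\otimes H}\to A$. The required map is
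\[ A^{\otimes H}\otimes S^{\otimes H}\longrightarrow A\otimes S^Z\simeq
A^Z\otimes S\xrightarrow{\ \rho\otimes S\ }A\otimes S . \qedhere \]
\end{proof}

\section{Descent from Lubin--Tate theory; proof of Theorem~\ref{thmA}}

In this section, we first treat the $L_n$-localizations of finite ring spectra of
type $n$, then monochromatic rings, and finally the general case.

\subsection{Finite rings of type $n$}
We need the diagonal map in equivariant $K$-theory. It is part of the normed
structure used in \cite[Prop.~9]{BM26}. Since we need very little of that
structure, we give a direct construction.

\begin{lemma}\label{diagonal}
For a finite group $H$ and $\cC\in\catst$, there is a natural map of spectra
$K(\cC)\to\Phi^HK_H(\cC^{\otimes H})$ which sends the class of an object $X$ to the
class of $X^{\otimes H}$.
\end{lemma}
\begin{proof}
Put $T(\cC)=\Phi^HK_H(\cC^{\otimes H})$. The construction $X\mapsto X^{\otimes H}$
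gives a natural map
$\cC^\simeq\to((\cC^{\otimes H})^{hH})^\simeq\to\Omega^\infty T(\cC)$. By the
universal property of $K$, it suffices to show that $T$ is additive.

Suppose that $\cC$ has a semiorthogonal decomposition into $\cC_0$ and $\cC_1$. For
a subset $\sigma\subseteq H$, let $\cC_\sigma\subseteq\cC^{\otimes H}$ be the tensor
product of $\cC_1$ in the positions $\sigma$ and $\cC_0$ in the others. Distinct
subsets of the same size give mutually orthogonal subcategories. The categories
$\mathcal{E}_i=\bigoplus_{|\sigma|=i}\cC_\sigma$ therefore form an $H$-invariant
semiorthogonal decomposition of $\cC^{\otimes H}$. It induces such a decomposition
on homotopy fixed points for every subgroup, so
$K_H(\cC^{\otimes H})\simeq\bigoplus_iK_H(\mathcal{E}_i)$.

For $0<i<|H|$, no subset of size $i$ is fixed by $H$. Hence $\mathcal{E}_i$ is a sum
of categories induced from proper subgroups, and $\Phi^HK_H(\mathcal{E}_i)=0$. The
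two remaining terms are $T(\cC_0)$ and $T(\cC_1)$.
\end{proof}

We continue with $n\geq1$ and the integer $k\geq3$ of section~3. By
\cite[Th.~1.4]{Bur22}, there are finite $\E{j}$-ring spectra of every type, for
every finite $j$.

\begin{proposition}\label{finitering}
There is a nonzero finite spectrum $P'$ such that $P'\otimes K(L_nS)$ is
$\Fp$-cellular for every $\E{k}$-ring $S$ whose underlying spectrum is finite of
type $n$.
\end{proposition}
\begin{proof}
Fix a finite $\E{2}$-ring $V$ of type $n+2$. By Theorem~\ref{HWthm}, there is
$N\geq1$ such that $V\otimes K(BP\langle n\rangle)$ has no homotopy in degrees
$\geq N$. Take $f\colon W\to\Sph$ and $P$ from Proposition~\ref{criterion} for this
$N$, and set $P'=P\otimes V$.

\emph{Passage to a finite level.}
As $W$ is $N$-connective, $f$ vanishes in $V\otimes K(BP\langle n\rangle)$. There is
a map of $\E{1}$-rings $BP\langle n\rangle\to E$ by \cite[Prop.~8.3]{ABM}; see also
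\cite{Li26}. So $f$ vanishes in $V\otimes K(E\otimes S)$. The map
$\varinjlim_UE^{hU}\to E$ is a $K(n)$-equivalence of $L_n$-local spectra, so it
becomes an equivalence after tensoring with $S$. Hence
\[ V\otimes K(E\otimes S)\simeq\varinjlim_U\,V\otimes K(E^{hU}\otimes S). \]
Since $W$ is finite, there is an open normal subgroup $U$ such that $f$ vanishes in
$V\otimes K(B)$, where $B=E^{hU}\otimes S$. Let $G=\mathbb{G}/U$.

\emph{Geometric fixed points.}
For $H\subseteq G$, Lemma~\ref{diagonal} and Proposition~\ref{multiplication} give
maps of spectra
\[ K(B)\longrightarrow\Phi^HK_H(B^{\otimes H})\longrightarrow\Phi^HK_G(B). \]
The composite preserves the unit, so $f$ vanishes in $V\otimes\Phi^HK_G(B)$. The
group $G$ acts on $B$ by $\E{3}$-ring maps, so $K_G(B)$ is an $\E{2}$-algebra in
$G$-spectra and $V\otimes\Phi^HK_G(B)$ is an $\E{2}$-ring. By
Proposition~\ref{criterion}, $P'\otimes\Phi^HK_G(B)$ is $\Fp$-cellular.

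By isotropy separation, $K_G(B)^G$ has a finite filtration whose quotients are the
homotopy orbits of the spectra $\Phi^HK_G(B)$ under the Weyl groups. Cellularity is
preserved by homotopy orbits. Thus $P'\otimes K(\perf(B)^{hG})$ is $\Fp$-cellular.

\emph{Galois descent.}
It remains to check that $\perf(B)^{hG}\simeq\perf(L_nS)$. Every $L_nS$-module $M$
is a retract of $S\otimes M$, and so is $K(n)$-local. Taking $S$-modules in
\eqref{galois} therefore gives $\Mod(L_nS)\simeq\Mod(B)^{hG}$. We must show that an
$L_nS$-module $M$ is compact if $E^{hU}\otimes M$ is a compact $B$-module.

Since $E^{hU}$ is $K(n)$-locally dualizable, tensoring with it preserves compact
$L_nS$-modules. In particular $B$ is a compact $L_nS$-module. It follows that
$(E^{hU})^{\otimes i}\otimes M$ is a compact $L_nS$-module for all $i\geq1$. By
\eqref{uniform}, $M$ lies in the thick subcategory generated by these modules.
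\end{proof}

\subsection{Monochromatic rings}

\begin{proposition}\label{mono}
Let $R$ be an $L_n$-local $\E{1}$-ring with $L_{n-1}R=0$. Then $P'\otimes K(R)$ is
$\Fp$-cellular.
\end{proposition}
\begin{proof}
Write $R$ as a filtered colimit of compact $\E{1}$-$L_n\Sph$-algebras $R_\alpha$.
The rings $L_{n-1}R_\alpha$ have colimit zero, so their units vanish from some stage
on. Since $K$ preserves filtered colimits, we may assume that $R$ is itself a
compact $L_n\Sph$-algebra.

Then $R$ is compact as an $R$-bimodule. Indeed, the fiber of $R\otimes R\to R$
corepresents the functor sending a bimodule $M$ to the space of algebra sections of
$R\oplus M\to R$, by \cite[Th.~7.3.5.1]{HA}, and this functor preserves filtered
colimits.

As $L_{n-1}^fR=L_{n-1}R=0$, the bimodule $R$ is a filtered colimit of bimodules
$Q\otimes R$ with $Q$ finite of type $\geq n$. By compactness it is a retract of one
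of them. Choose a finite $\E{k}$-ring $S_0$ of type $n$. The thick subcategory
theorem shows that $R$ lies in the thick subcategory of bimodules generated by
$S_0\otimes R$. We apply Lemma~\ref{thicken}(2), with $\cV=\Sp$ and with $\cM$ the
$\infty$-category of $R$-bimodules. It shows that the bimodule $R$ is a left module
over an iterated thickening $S$ of $S_0$. The ring $S$ is again a finite
$\E{k}$-ring of type $n$.

This module structure defines an exact functor from $\perf(L_nS)$ to $R$-bimodules
which sends $L_nS$ to $R$. Its image lies in the thick subcategory generated by $R$,
and so consists of bimodules which act on $\perf(R)$. We obtain an exact functor
\[ \perf(L_nS)\otimes\perf(R)\longrightarrow\perf(R) \]
in which the object $L_nS$ acts as the identity. Hence $K(R)$ is a retract of
$K(L_nS)\otimes K(R)$, and we conclude by Proposition~\ref{finitering}.
\end{proof}

\subsection{The general case}

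\begin{lemma}\label{module}
Let $F$ be an additive invariant of $L_n$-local stable $\infty$-categories. Then
$F(\cC)$ is a retract of $K(L_n\Sph)\otimes F(\cC)$ for every $\cC$.
\end{lemma}
\begin{proof}
The functor $\mathcal{D}\mapsto\map(F(\cC),F(\mathcal{D}\otimes\cC))$ is additive on
$\catst$, and its underlying space receives a natural map from
$\mathcal{D}^\simeq$. The universal property of $K$ gives a pairing
$K(\mathcal{D})\otimes F(\cC)\to F(\mathcal{D}\otimes\cC)$. For
$\mathcal{D}=\perf(L_n\Sph)$ we have $\mathcal{D}\otimes\cC=\cC$, and the unit acts
as the identity.
\end{proof}

The next statement contains Theorem~\ref{thmA}.

\begin{theorem}\label{main}
Let $X$ be a retract of $K(L_n\Sph)\otimes X'$ for some spectrum $X'$. For example,
$X$ can be $F(\cC)$, where $F$ is additive and $\cC$ is $L_n$-local. Then the fiber
of $X\to L_{n+1}^fX$ is $\Fp$-cellular. In particular, if $X$ is $\Fp$-null, then it
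is $L_{n+1}^f$-local.
\end{theorem}
\begin{proof}
We first show by induction on $n$ that $P_n\otimes K(L_n\Sph)$ is $\Fp$-cellular for
some nonzero finite torsion spectrum $P_n$. For $n=0$, the spectrum $K(\mathbb{Q})$
is a module over $K(\mathbb{Z}_{(p)})$, so by Theorem~\ref{HWthm} any $P_0$ of type
$2$ will do.

For $n\geq1$, choose $Q$ finite of type $n$, and let $R$ be the endomorphism ring of
$L_nQ$. Then $L_{n-1}R=0$. Since $L_{n-1}=L_{n-1}^f$ on $L_n$-local spectra, there
is an exact sequence
\[ \perf(R)\longrightarrow\perf(L_n\Sph)\longrightarrow\perf(L_{n-1}\Sph). \]
On $K$-theory it gives a fiber sequence up to a bounded above spectrum, and that
spectrum becomes cellular after tensoring with $P_{n-1}$. By
Proposition~\ref{mono}, we can take $P_n=P'\otimes P_{n-1}$.

By Theorem~\ref{CMNNthm} and Lemma~\ref{lowertype}, the fiber of
$K(L_n\Sph)\to L_{n+1}^fK(L_n\Sph)$ is $\Fp$-cellular. As $L_{n+1}^f$ is smashing,
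the same holds for $X$. The example is Lemma~\ref{module}. Finally, $L_{n+1}^fX$ is
always $\Fp$-null. If $X$ is too, then the fiber is both cellular and null, and so is
zero.
\end{proof}

The following example shows that $L_n$-locality cannot be weakened to having finite
height, in contrast with the vanishing theorem \cite[Th.~A]{CMNN}.

\begin{example}\label{sharp}
Let $R$ be the free $\E{\infty}$-ring with a nullhomotopy of $p^2$. It is
$T(m)$-acyclic for all $m\geq0$ by \cite{MNN15}, so $K(R)$ is $T(m)$-acyclic for all
$m\geq1$ by \cite[Th.~A]{CMNN}.

The homology of $R$ is the free algebra with Dyer--Lashof operations on a primitive
class of degree $1$. By the Nishida relations, $H^*R\cong H^*(QS^1)$ as an
$\cA$-module. This module is unstable, so it has no nonzero maps to shifts of $\cA$.
Since $\cA$ is self-injective \cite{Mar83}, the Adams spectral sequence shows that
$R$ is $\Fp$-null.

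Now $R$ is a $K(R)$-module through $K(R)\to\mathrm{THH}(R)\to R$. If $P\otimes K(R)$
were $\Fp$-cellular for a nonzero finite $P$, then $P\otimes R$ would be both
cellular and null. This is impossible, since its homology is nonzero.
\end{example}

\section{A converse to descent; proof of Theorem~\ref{thmB}}

In this section, we show that descent forces an invariant to be $\Fp$-null. The
reason is that descent makes the transfer split, whereas the transfer is zero on
$\HF$-modules. The incompatibility of higher semiadditivity with
Eilenberg--MacLane spectra is also the mechanism used in \cite{BMS}.

\begin{lemma}\label{transfer}
Let $\mathcal{B}$ be a semiadditive $\infty$-category, let $b\in\mathcal{B}$, and let
$F'\colon\mathcal{B}\to\Mod(\HF)$ preserve finite products. The family of
endomorphisms of $b$ given by the regular $C_p$-set,
\[ BC_p\longrightarrow\mathrm{Fin}^\simeq\longrightarrow\mathrm{Map}_{\mathcal{B}}(b,b), \]
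induces the zero map $F'(b)\to F'(b)^{BC_p}$.
\end{lemma}
\begin{proof}
The composite $\mathrm{Fin}^\simeq\to\Omega^\infty\mathrm{End}_{\HF}(F'(b))$ is the
map of $\E{\infty}$-monoids which sends the point to the identity. It factors
through the unit map from $\Omega^\infty\HF=\Fp$. The map $BC_p\to\Fp$ is constant
with value $p=0$.
\end{proof}

\begin{lemma}\label{closure}
Let $j\geq1$ and let $\cC\in\catst$ be $L_j$-local. There is an exact sequence
$\cC\to\widehat{\cC}\to\cC'$ in which $\widehat{\cC}$ is $L_j$-local and has
$BC_p$-indexed colimits, and $\cC'$ is $L_{j-1}$-local.
\end{lemma}
\begin{proof}
Let $\widehat{\cC}$ be the smallest thick subcategory of $\mathrm{Ind}(\cC)$ which
contains $\cC$ and is closed under $BC_p$-indexed colimits. It is small and
$L_j$-local.

Let $Q$ be finite of type $j$, with telescope $T(j)$. On $\mathrm{Ind}(\cC)$,
tensoring with $Q$ agrees with tensoring with $T(j)$. By Tate vanishing, in the form
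of \cite[Lem.~3.7]{CMNN}, $Q\otimes X_{hC_p}$ lies in the thick subcategory generated
by $Q\otimes X$, for every object $X$ with $C_p$-action. It follows that
$Q\otimes X\in\cC$ for all $X\in\widehat{\cC}$. The mapping spectra of the quotient
$\cC'$ are therefore $Q$-acyclic. They are also $L_j$-local, and hence are
$L_{j-1}$-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Set $F'=\map(\HF,F(-))$. This is a localizing invariant with values in
$\HF$-modules, and it satisfies the same descent hypothesis as $F$. We claim that
$F'=0$.

Suppose first that $\cC$ has $BC_p$-indexed colimits. Then the induction functor
$\cC\to\cC^{hC_p}=\mathrm{Fun}(BC_p,\cC)$ has a retraction, given by homotopy orbits.
The composite
\[ F'(\cC)\longrightarrow F'(\cC^{hC_p})\xrightarrow{\ \sim\ }F'(\cC)^{BC_p} \]
is therefore split injective. It is also zero, by Lemma~\ref{transfer}. So
$F'(\cC)=0$.

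This applies to every $L_0$-local $\cC$, where homotopy orbits are retracts. By
Lemma~\ref{closure} and induction on $j\leq n$, the functor $F'$ vanishes on all
$L_j$-local categories. Thus $F(\cC)$ is always $\Fp$-null, and by
Theorem~\ref{main} it is $L_{n+1}^f$-local.

For the second statement, note that $V[v^{-1}]\otimes K=L_{n+1}^f(V\otimes K)$. This
is a localizing invariant, and it satisfies descent for finite $p$-groups by
Theorem~\ref{CMNNthm}. By the first statement, any map from $V\otimes K$ to another
such invariant factors uniquely through it.
\end{proof}

\section{Higher semiadditive $K$-theory; proof of Theorem~\ref{thmC}}

We recall the description of $K^{[m]}$ from \cite{BMS}. Fix $m\geq1$. Let
$\mathcal{S}_m$ be the $\infty$-category of $m$-truncated spaces with finitely many
components whose homotopy groups are finite $p$-groups. A functor
$X\colon\mathrm{Span}(\mathcal{S}_m)^{op}\to\Sp$ is \emph{Segal} if
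$X(A)\simeq X(*)^A$ for all $A$. The Segal functors are closed under limits and under
$\map(Y,-)$ for any spectrum $Y$, and their inclusion has a left adjoint
$L^{\mathrm{seg}}$.

Suppose that $\cC\in\catst$ has colimits indexed by all $A\in\mathcal{S}_m$. Then
restriction and left Kan extension make $A\mapsto\mathrm{Fun}(A,\cC)$ a functor on
spans \cite{Har20}. Put
\[ \cK(A)=K(\mathrm{Fun}(A,\cC)),\qquad K^{[m]}(\cC)=(L^{\mathrm{seg}}\cK)(*). \]
If $\cC$ is $L_n$-local, then $L_{T(n+1)}\cK$ is Segal by \cite[Th.~A]{BCSY}. This
gives the comparison map $K^{[m]}(\cC)\to L_{T(n+1)}K(\cC)$.

For a $K(n)$-local ring $R$, one sets $K^{[m]}(R)=K^{[m]}(\mathcal{D}(R))$, where
$\mathcal{D}(R)$ is the $\infty$-category of (left) dualizable $K(n)$-local
$R$-modules. One has $L_{T(n+1)}K(\mathcal{D}(R))\simeq L_{T(n+1)}K(R)$ by
\cite[Prop.~4.15]{CMNN} and \cite[Sec.~2.3]{BCSY}. So part (1) of
Theorem~\ref{thmC} is a special case of the following.

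\begin{theorem}\label{semiadd}
If $\cC$ as above is $L_n$-local, then $K^{[m]}(\cC)$ is $L_{n+1}^f$-local. For $V$
finite of type $n+1$, the map
$V\otimes K^{[m]}(\cC)\to V\otimes L_{T(n+1)}K(\cC)$ is an equivalence.
\end{theorem}
\begin{proof}
Let $X=L^{\mathrm{seg}}\cK$, and consider the Segal functor $X'=\map(\HF,X)$. The
pushforward $X'(*)\to X'(BC_p)\simeq X'(*)^{BC_p}$ is split injective, by pushforward
along $BC_p\to*$. It is zero by Lemma~\ref{transfer}, applied to the span category.
Hence $X(*)$ is $\Fp$-null.

The action of $\perf(L_n\Sph)$ on $L_n$-local categories is natural, so it gives a
unital pairing $K(L_n\Sph)\otimes\cK\to\cK$. The resulting map
$\cK\to\map(K(L_n\Sph),X)$ has Segal target, and therefore extends uniquely over $X$.
This exhibits $X(*)$ as a retract of $K(L_n\Sph)\otimes X(*)$. By
Theorem~\ref{main}, $X(*)$ is $L_{n+1}^f$-local, and hence so is each $X(A)$.

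Now $V\otimes X=L^{\mathrm{seg}}(V\otimes\cK)$ is pointwise $L_{n+1}^f$-local, and
$V\otimes L_{T(n+1)}\cK=L_{n+1}^f(V\otimes\cK)$ is Segal. Each is therefore initial
among the Segal and pointwise $L_{n+1}^f$-local functors under $V\otimes\cK$, so they
agree.
\end{proof}

To finish, we exclude the heights $\leq n$ by comparing cardinalities, as in the
redshift argument of \cite{BMS}.

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
Take $\cC=\mathcal{D}(R)$ and $X=L^{\mathrm{seg}}\cK$. By the last paragraph of the
previous proof, it suffices to show that $X$ is pointwise $T(n+1)$-local. We know that
it is $L_{n+1}^f$-local, so we must show that the Segal functor
$Y=\map(L_n^f\Sph,X)$ is zero.

For $A\in\mathcal{S}_m$, the spans $A'\leftarrow A\times A'\to A'$ define a natural
endomorphism $|A|$ of every functor on spans. On $\cK$, it is induced by the
colimit-preserving endofunctor $A\otimes-$ of $\cC$. Write
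$R_0=L_{K(n)}\Sph[\omega_p]$. The module $L_{K(n)}R_0[B^nC_p]$ is free of rank $p$ by
\cite{CSYcyc}, and $L_{K(n)}R_0[B^{n+1}C_p]$ is free of rank $1$. Hence
\begin{equation}\label{card}
|B^nC_p|=p,\qquad|B^{n+1}C_p|=1
\end{equation}
as endomorphisms of $\cK$. By the universal property of $L^{\mathrm{seg}}$, the same
identities hold on $X$, and therefore on $Q\otimes Y$ for every finite spectrum $Q$.

Suppose that $Y\neq0$. As $Y$ is $L_n^f$-local, there is a largest $h\leq n$ such that
$Q\otimes Y\neq0$ for $Q$ of type $h$. Then $Q\otimes Y$ is a Segal functor with
values in $T(h)$-local spectra. That $\infty$-category is $\infty$-semiadditive, so by
\cite{Har20} the endomorphisms $|A|$ are its usual cardinalities.

If $h\geq1$, then $|B^nC_p|$ is invertible in $\Sp_{T(h)}$ because $n\geq h$, by
\cite{CSYheight}. By \eqref{card}, $p$ is invertible on the torsion object
$Q\otimes Y$, which is absurd. If $h=0$, then $|B^{n+1}C_p|=p^{\pm1}$. By
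\eqref{card}, $p-1$ annihilates the rational object $Q\otimes Y$, which is again
absurd. So $Y=0$.
\end{proof}

\end{document}
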